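\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\def\d{\,{\rm d}}
\def\HH{\mathbb{H}}
\def\LL{\mathbb{L}}
\def\T{\mathcal{T}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\JJ{\mathcal{J}}

\title[The dyadic period function]{The dyadic period function: optimal uniqueness and the general solution of the three term equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generating function $G(z)$ of the moments of the Minkowski question mark function satisfies a three term functional equation and a symmetry relation. Alkauskas showed that these characterize $G$ among functions which are holomorphic in a cut plane and decay at infinity. We prove that the two equations generate all algebraic differential relations among the functions $G(\gamma z)$, $\gamma\in{\sf PGL}_2(\mathbb Q)$. We then characterize $G$ in the upper half plane, without symmetry or analytic continuation, and find the exact $L^p$ growth threshold for uniqueness for every $1\le p\le\infty$. Finally, we describe all holomorphic solutions of the three term equation in terms of periodic functions. Those which are bounded at infinity form an infinite dimensional family.
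\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $?(x)$ be the Minkowski question mark function, and put $F(x)=?\big(\frac{x}{x+1}\big)$ for $x\ge0$. The \emph{dyadic period function} is the generating series
\[
G(z)=\sum_{L\ge1}z^{L-1}\int_0^1x^L\d?(x).
\]
The main theorem of Alkauskas \cite[Theorem 1]{A1} states that $G$ continues analytically to $\mathbb C\setminus[1,\infty)$, that it tends to $0$ as the distance from $z$ to $\mathbb R_+$ grows, and that $f=G$ satisfies
\begin{align}
2f(z+1)&=f(z)+\frac1{(1-z)^2}f\Big(\frac1{1-z}\Big)+\frac1{1-z},\label{three}\\
f(z+1)&=-\frac1{z^2}f\Big(\frac1z+1\Big)-\frac1z.\label{sym}
\end{align}
No other function has all these properties \cite[Proposition 4]{A1}. In this paper we strengthen both the theorem and its converse.

\subsection{Overview of earlier work}
In \cite[Section 2]{A2} the decay condition of the converse is relaxed to $f(z-x)=O(2^{\varepsilon x})$ as $x\to\infty$, with $\varepsilon<1$. The symmetry and the holomorphy in the cut plane are still assumed.

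Equation (\ref{three}), unlike (\ref{sym}), makes sense in the upper half plane $\HH$ alone. There it has a second solution $\frac{i}{2\pi}G_1(z)$, where $G_1$ is the Eisenstein series of weight $2$ \cite[Section 4]{A1}. This led Alkauskas, in the last section of \cite{A2}, to introduce the space ${\tt DPF}$ of holomorphic solutions in $\HH$ of the \emph{homogeneous equation}, that is, of (\ref{three}) without its last term. He asked for a description of this space and of its subspace ${\tt DPF}^0$ of functions bounded at infinity. We take this to mean bounded in some half plane $\Im z>Y$. He later studied solutions which extend to holomorphic families, under the name of mean-modular sections \cite{A4}. According to that preprint, they form a space of dimension one in weight $2$.

A series of rational functions for $G$ is studied in \cite{A3}. The model for our questions is the work of Lewis and Zagier \cite[Chapter III]{LZ} on the general solution of the three term equation attached to Maass forms.

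\subsection{The modular group and the Calkin-Wilf tree}
Throughout, $z=x+iy$ and $\Gamma={\sf PSL}_2(\mathbb Z)$. For a M\"obius map $\gamma$ put $f|\gamma=(f\circ\gamma)\gamma'$, and extend this right action to the group ring. The group $\Gamma$ is the free product of the groups generated by $Sz=-1/z$ and $Uz=1/(1-z)$, of orders $2$ and $3$. We also use
\[
T=U^2S:z\mapsto z+1,\qquad A=SU:z\mapsto z-1,\qquad B=SU^2:z\mapsto\frac z{1-z}.
\]
In terms of $g=f|T$, equation (\ref{three}) reads
\begin{equation}\label{g}
2g=g|A+g|B+r,\qquad r(z)=\frac1{1-z},
\end{equation}
and $G$ corresponds to
\[
g_0(z)=G(z+1)=\int_0^\infty\frac{\d F(\xi)}{\xi-z}.
\]

Let $\T$ be the set of words $w$ in $A$ and $B$, including the empty word $1$, and let $|w|$ be the length. Write $w(-1)=-a_w/b_w$ in lowest terms, and put $H(w)=a_w+b_w$. If $w$ carries the pair $(a,b)$, then its children $Aw$ and $Bw$ carry $(a+b,b)$ and $(a,a+b)$. Thus $\T$ is the Calkin-Wilf tree, and each positive rational occurs exactly once as $a_w/b_w$ \cite{CW}. For $\tau\ge0$ let
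\[
\lambda(\tau)=\lim_{n\to\infty}\Big(\sum_{|w|=n}H(w)^{2\tau}\Big)^{1/n}.
\]
For $1<p\le\infty$ and $\frac1p+\frac1q=1$ define the \emph{critical exponent}
\[
\beta(p)=\frac{1+\tau}{q},\quad\text{where }\lambda(\tau)=2^q.
\]
Lemma \ref{flow} shows that this is well defined. For $p=1$ put
\[
\beta(1)=\alpha=\frac{\log2}{2\log\frac{1+\sqrt5}2}=0.7202\ldots,
\]
which is Salem's H\"older exponent of $?(x)$ \cite{S}. At the other end, $\beta(\infty)=1$. For $p=2$ the number $\tau$ is the correlation dimension of $\d F$, and the computation in \cite{A5} gives $\beta(2)=0.9223\ldots$

\subsection{Aims and results}
We answer three questions.

\emph{Does $G$ satisfy further equations?} Theorem \ref{complete} shows that every algebraic relation over $\mathbb C(z)$ among the functions $G(\gamma z)$, $\gamma\in{\sf PGL}_2(\mathbb Q)$, and their derivatives follows from (\ref{three}) and (\ref{sym}). In particular, $G$ satisfies no algebraic differential equation and no relation of Hecke type.

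\emph{How little is needed to characterize $G$?} Our main result is Theorem \ref{unique}. It says that $G$ is the only solution of (\ref{three}) in $\HH$ which grows more slowly than $2^n$ along two parabolic orbits and satisfies
\[
\|f(\cdot+iy)\|_{L^p[-1,0]}=o\big(y^{-\beta(p)}\big),\qquad y\to0.
\]
The earlier converse theorems are special cases. The result is optimal for every $1\le p\le\infty$: with $O$ in place of $o$, there is an infinite dimensional family of solutions (Theorem \ref{sharp}).

\emph{What are the other solutions?} Theorem \ref{all} matches them with periodic functions, with no growth condition, and so describes ${\tt DPF}$ and ${\tt DPF}^0$. Theorem \ref{mmf} shows that ${\tt DPF}^0$, and even the space of mean-modular sections, has the dimension of the continuum. This disproves the finite dimensionality asserted in \cite[Theorem 1]{A4}.

Section 2 contains estimates on the tree. Section 3 treats the first question, Sections 4 and 5 the second, and Section 6 the third. Section 7 lists what remains open.

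\section{Some properties of the tree}

Every word has the form $wz=(a'z-a'')/(b''-b'z)$, with non-negative integers satisfying $a'+a''=a_w$ and $b'+b''=b_w$. Hence, uniformly in $w$ and locally uniformly in $\Re z<0$,
\begin{equation}\label{dist}
|w'(z)|\asymp b_w^{-2},\qquad |wz|\asymp a_w/b_w.
\end{equation}
Passing to a child increases $H$ by at least $1$, and by a factor less than $2$.

\begin{lem}\label{gain}
We have $2^{-n}\sum_{|w|=n}(a_wb_w)^{-1/2}\ll2.01^{-n/2}$.
\end{lem}

\noindent{\it Proof.} Let $\xi=a/(a+b)$. The two children of $(a,b)$ multiply $(ab)^{-1/2}$ by $\sqrt\xi$ and $\sqrt{1-\xi}$. The sum of these factors is at most $\sqrt2$, and at most $1.394$ if $\xi\notin(\frac13,\frac23)$. Suppose, by symmetry, that $a\ge b$. The child $(a+b,b)$ has factor at least $1/\sqrt2$, and its own $\xi$ is at least $\frac23$. So the factors of the four grandchildren add up to at most $2-(\sqrt2-1.394)/\sqrt2<4/2.01$. $\blacksquare$\medskip

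The next lemma is the standard change of measure for products of positive matrices, as in Kesten \cite{Ke}. The function $\log\lambda$ is essentially the Stern-Brocot pressure used in \cite{KS}. For $q=2$, similar estimates and stopping rules appear in \cite{A5}.

\begin{lem}\label{flow}
The limit $\lambda(\tau)$ exists, $\lambda$ is an increasing bijection $[0,\infty)\to[2,\infty)$, and $\lambda(\tau)>2^{1+\tau}$ for $\tau>0$. For each $\tau$ there is a function $\nu$ on $\T$ with
\[
\nu(1)=1,\qquad\nu(w)=\nu(Aw)+\nu(Bw),\qquad\nu(w)\asymp\lambda(\tau)^{-|w|}H(w)^{2\tau}.
\]
\end{lem}

\noindent{\it Proof.} For real $a,b\ge0$, let $Z_n(a,b)$ be the sum of $(a'+b')^{2\tau}$ over the $2^n$ descendants $(a',b')$ of $(a,b)$ at depth $n$. Put $Z_n=Z_n(1,1)$. The function $Z_n(a,b)$ is monotone, symmetric and homogeneous of degree $2\tau$, and $Z_n\le2^{2\tau+1}Z_n(1,0)$. Therefore $Z_n(a,b)\asymp(a+b)^{2\tau}Z_n$. This gives $Z_{n+m}\asymp Z_nZ_m$, so the limit exists and $Z_n\asymp\lambda^n$.

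Let $e(a,b)$ be a Banach limit of $\lambda^{-n}Z_n(a,b)$. Then $e(a,b)\asymp(a+b)^{2\tau}$ and $e(a+b,b)+e(a,a+b)=\lambda e(a,b)$. Take $\nu(w)=\lambda^{-|w|}e(a_w,b_w)/e(1,1)$.

Lemma \ref{gain} and Jensen's inequality give $\lambda(\tau)\ge2\cdot2.01^\tau$, while trivially $\lambda(\tau)\le2\cdot4^\tau$. Since $\log\lambda$ is convex, the remaining claims follow. $\blacksquare$\medskip

For $X>2$, let $\mathcal W_X$ be the set of vertices at which a path from the root first reaches $H\ge X$. This set is finite, every infinite path meets it exactly once, and $X\le H<2X$ on it.

\begin{prop}\label{tree}
Let $1\le p\le\infty$ and $s=\beta(p)-1/q$.
\begin{itemize}
\item[(i)] If $p<\infty$, then $0<s<1/p$. If $p=\infty$, then $s=0$.
\item[(ii)] The $\ell^q(\mathcal W_X)$ norm of $w\mapsto2^{-|w|}$ is $O(X^{-2s})$.
\item[(iii)] There is a function $h\ge0$ on $\T$ with $h(1)>0$ and $2h(w)=h(Aw)+h(Bw)$, whose $\ell^p$ norm on $\{H\le X\}$ is $O(X^{2s})$. If $p=\infty$, one can also require $\sum_{h(w)>0}(a_wb_w)^{-1}<\infty$.
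\end{itemize}
\end{prop}

\noindent{\it Proof.} Let $1<p<\infty$, so that $s=\tau/q$. The inequality $2^q>2^{1+\tau}$ gives (i), and $\sum_{\mathcal W_X}\nu(w)=1$ gives (ii). Put $h(w)=2^{|w|}\nu(w)$. Then $h(w)^p\asymp\nu(w)H(w)^{2sp}$. Regard $\nu$ as the law of a random path. Its transition probabilities are bounded below, and two consecutive steps with different letters more than double $H$. So the expected time spent in $\{X\le H<2X\}$ is bounded. This expected time is the sum of $\nu$ over that set. Summation over dyadic ranges gives (iii).

Let $p=1$, so that $s=\alpha$. The largest value of $H$ in each generation is a Fibonacci number, attained at the alternating words. Hence $H(w)^{2\alpha}\ll2^{|w|}$, with $\asymp$ for alternating words. This gives (ii). For (iii) take $h(w)=2^{|w|}$ on the path $1,A,BA,ABA,\ldots$, and $h=0$ elsewhere.

Let $p=\infty$. Only (iii) needs a proof. Choose a path by tossing a fair coin, and let $E$ be the event that $a_wb_w\ge\varepsilon\,2.005^{|w|}$ at all of its vertices. By Lemma \ref{gain} and Markov's inequality, $E$ fails with probability $O(\sqrt\varepsilon)$. Fix a small $\varepsilon$, and let $h(w)$ be the probability of $E$ given that the path passes through $w$. Then $h(1)>0$, and the sum in (iii) is at most $\varepsilon^{-1}\sum_n(2/2.005)^n$. $\blacksquare$

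\section{The functional equations of $G(z)$ are complete}

For $\gamma\in{\sf PGL}_2(\mathbb Q)$, let $I_\gamma$ be the arc $\gamma^{-1}[0,\infty]$ of $\mathbb P^1(\mathbb R)$. We say that $\gamma$ and $\delta$ \emph{overlap} if $\gamma\delta^{-1}\in{\sf PGL}_2(\mathbb Z)$ and the interiors of $I_\gamma$ and $I_\delta$ meet. Let $\iota z=1/z$. Modulo rational functions, (\ref{three}) and (\ref{sym}) say that
\begin{equation}\label{bisect}
2g_0|\gamma\equiv g_0|A\gamma+g_0|B\gamma,\qquad g_0|\iota\gamma\equiv g_0|\gamma.
\end{equation}
Here $I_{\iota\gamma}=I_\gamma$, and $I_\gamma$ is bisected into $I_{A\gamma}$ and $I_{B\gamma}$.

These rules reduce any finite family of functions $g_0|\gamma$ to a family without overlaps. Indeed, after a change of variable, the arcs belonging to one coset of ${\sf PGL}_2(\mathbb Z)$ are cut off by edges of the Farey tessellation. Take a finite polygon of the tessellation which has these edges as diagonals, and bisect until every arc lies between two consecutive vertices. So the following theorem says that $G$ has no further relations.

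\begin{thm}\label{complete}
If no two of $\gamma_1,\ldots,\gamma_n\in{\sf PGL}_2(\mathbb Q)$ overlap, then the functions $(g_0|\gamma_i)^{(k)}$ on $\HH$, $1\le i\le n$, $k\ge0$, are algebraically independent over $\mathbb C(z)$.
\end{thm}

We use the principle, familiar from \'Ecalle's theory \cite{E}, that Stokes jumps preserve differential relations. (For a Galois theoretic approach to related divergent series, see \cite{BDR}.) We also need the following formula from \cite[Section 2]{A1}:
\[
M(t)=\int_0^\infty e^{t\xi}\d F(\xi)=\frac{\mathfrak m(t)}{2-e^t},\qquad\mathfrak m(t)=\int_0^1e^{t\xi}\d?(\xi).
\]
It continues $M$ meromorphically to $\mathbb C$. The numbers $\mathfrak m(\omega)$, $\omega\in\Omega=\log2+2\pi i\mathbb Z$, are the Fourier coefficients of the singular measure $2^\xi\d?(\xi)$. So infinitely many of them are non-zero, and $M$ has infinitely many poles.\medskip

\noindent{\it Proof of Theorem \ref{complete}.} Suppose there is a relation, and let $n$ be minimal.

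\emph{Step 1: choice of a cusp.} Represent each $\gamma_i$ by an integer matrix with coprime entries, and number them so that $D=|\det\gamma_1|$ is largest. By the Smith normal form, there is a primitive vector $v\in\mathbb Z^2$ with $\gamma_1v\equiv0\pmod D$. The set of such vectors is invariant under $\Gamma(D)$, hence dense in $\mathbb P^1(\mathbb R)$. Choose one which lies in $I_{\gamma_1}$ and is not an endpoint of any $I_{\gamma_i}$. A change of variable from $\Gamma$ moves it to $\infty$.

The Hermite normal form now gives $\gamma_iz=\epsilon_i(d_iz+e_i)$, with $\epsilon_i\in{\sf PGL}_2(\mathbb Z)$ and $0<d_i\le D$. Equality $d_i=D$ holds only for the normal form ${\rm diag}(D,1)$, which is that of $\gamma_1$. So if $i\ne1$ and $d_i=D$, then $\gamma_i$ lies in the coset of $\gamma_1$, and therefore $\infty\notin I_{\gamma_i}$.

Let $K$ be the field of germs meromorphic at $\infty$. If $\infty\notin I_{\epsilon_i}$, then $g_0|\epsilon_i\in K$. Otherwise, bisect $I_{\epsilon_i}$ until $\infty$ is an endpoint. The two arcs which end there are $I_{A^k}$ and $I_{B^lS}$ with $k,l\in\mathbb Z$. By (\ref{bisect}), $g_0|A^k\equiv2^kg_0$ and $g_0|B^lS\equiv2^lg_0|S$ modulo $K$. Also $g_0|S\equiv-g_0(-z)$. It follows that $g_0|\gamma_i\equiv-\Psi_i$ modulo $K$, where
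\begin{gather*}
\Psi_i(z)=\int_0^{-i\infty}e^{-zt}M_i(t)\d t,\\
M_i(t)=e^{-e_it/d_i}\big(\rho_i^+M(t/d_i)+\rho_i^-M(-t/d_i)\big).
\end{gather*}
Here $\rho_i^\pm>0$ if $\infty\in I_{\gamma_i}$, and $\rho_i^\pm=0$ otherwise.

\emph{Step 2: formal relations.} The poles of $M_i$ in $\Re t\ge0$ are simple and lie in $d_i\Omega$. Away from them, $M_i$ grows at most exponentially in this half plane. If $\theta\in[-\frac\pi2,\frac\pi2)$ is not the argument of a point of $\Omega$, let $\Psi_i^\theta$ be the Laplace integral of $M_i$ along the ray $\arg t=\theta$. All these functions have the same asymptotic series $\widetilde\Psi_i\in\mathbb C[[1/z]]$.

Let $m$ bound the order of the derivatives in our relation. For a polynomial $Q$ over $K$ in variables $Y_{ik}$, $1\le i\le n$, $0\le k\le m$, write $Q(\Psi)$ for its value at $Y_{ik}=\Psi_i^{(k)}$. We claim that
\begin{equation}\label{borel}
Q(\Psi^\theta)=0\iff Q(\widetilde\Psi)=0.
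\end{equation}
We may assume that the coefficients of $Q$ vanish at $\infty$. They are then Laplace transforms of entire functions of exponential type. So $Q(\Psi^\theta)$ is the Laplace transform of a sum of convolution products of these functions and of the $(-t)^kM_i(t)$. This sum is analytic along the ray, and its Taylor series at $0$ is the formal Borel transform of $Q(\widetilde\Psi)$. This proves (\ref{borel}). Let $\mathfrak I$ be the ideal of all $Q$ with $Q(\widetilde\Psi)=0$.

\emph{Step 3: Stokes jumps.} Let $V$ be the set of complex vectors $v=(v_{ik})$ such that $Q(Y+v)\in\mathfrak I$ for all $Q\in\mathfrak I$. It is closed under addition. Since $Q(Y+tv)$ is a polynomial in $t$, it follows that $V$ is a linear space.

Take $\omega\in\Omega$ with $\mathfrak m(\omega)\ne0$, and directions $\theta,\theta'$ close to $\arg\omega$ on opposite sides. For large $z$ on the ray $\omega z>0$, the residue theorem gives
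\[
\Psi_i^{\theta'}(z)=\Psi_i^\theta(z)+c_ie^{-d_i\omega z}.
\]
By Step 1, $c_1\ne0$, while $c_i=0$ if $i\ne1$ and $d_i=D$. For $\xi>0$ let $v(\xi)$ have the entries $c_i(-d_i\omega)^k\xi^{d_i}$. Given $Q\in\mathfrak I$, write $Q(Y+v(\xi))$ as a finite sum $\sum_\mu\xi^\mu Q_\mu(Y)$. Then
\[
0=Q(\Psi^{\theta'})=\sum_\mu e^{-\mu\omega z}Q_\mu(\Psi^\theta).
\]
Suppose $\mu$ is the least exponent with $Q_\mu\notin\mathfrak I$. The earlier terms vanish by (\ref{borel}), so $Q_\mu(\Psi^\theta)$ is exponentially small on the ray. Then its asymptotic series is zero, a contradiction. Hence $v(\xi)\in V$ for all $\xi>0$.

The coefficient of $\xi^D$ in $v(\xi)$ therefore lies in $V$. Its only non-zero entries are $v_{1k}=c_1(-D\omega)^k$. Using $m+1$ values of $\omega$ and the Vandermonde determinant, we see that $V$ contains all vectors supported on $i=1$. Thus our relation stays true when arbitrary independent constants are added to $g_0|\gamma_1,\ldots,(g_0|\gamma_1)^{(m)}$. As a polynomial in these $m+1$ quantities, it must then have coefficients which vanish identically in $z$. This is absurd if $n=1$, and contradicts the minimality of $n$ otherwise. $\blacksquare$

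\section{Uniqueness of $G(z)$ in the upper half plane}

\begin{thm}\label{unique}
Let $1\le p\le\infty$. Let $f$ be holomorphic in $\HH$ and satisfy (\ref{three}). Suppose that
\begin{itemize}
\item[(a)] for each $z\in\HH$, both $f(z-n)$ and $n^{-2}f\big(1-\frac1{z+n}\big)$ are $o(2^n)$ as $n\to\infty$ through the integers;
\item[(b)] $\|f(\cdot+iy)\|_{L^p[-1,0]}=o(y^{-\beta(p)})$ as $y\to0$.
\end{itemize}
Then $f=G$.
\end{thm}

For a function holomorphic in the cut plane, (b) is automatic, and (\ref{sym}) reduces both parts of (a) to a bound on $f(z-n)$. So $G$ satisfies (a) and (b), and the theorem contains the converse results of \cite{A1} and \cite{A2}.\medskip

\noindent{\it Proof.} Put $g=(f-G)|T$ and $u(z)=y|g(z)|$. For $\gamma\in\Gamma$ we have $u(\gamma z)=y\,|(g|\gamma)(z)|$, so
\begin{equation}\label{sub}
2u\le u\circ A+u\circ B.
\end{equation}
Since $B^nz=-1/(n+Sz)$, condition (a) says that $u(A^nz)$ and $u(B^nz)$ are $o(2^n)$. Iterating (\ref{sub}) in its first term, or in its second term, we get
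\[
u\le\sum_{n\ge0}2^{-n-1}u\circ BA^n,\qquad u\le\sum_{m\ge0}2^{-m-1}u\circ AB^m.
\]
Iterating it up to $\mathcal W_X$, we get $u\le\sum_{\mathcal W_X}2^{-|w|}u\circ w$. Together these give
\begin{equation}\label{stop}
u(z)\le\sum_{m,n\ge0}2^{-m-n-2}\sum_{w\in\mathcal W_X}2^{-|w|}\,u(AB^{m+1}A^nwz).
\end{equation}

Let $\LL=\{z\in\HH:x<0\}$. Fix a non-elliptic point $z\in\LL$, and a closed disc $\mathcal D\subset\LL$ centred at $z$ whose $\Gamma$-images are disjoint. Implied constants may depend on $z$, $\mathcal D$ and $p$. Let $\gamma_w=AB^{m+1}A^nw$ and $R=(m+2)(n+1)$. Then $X\le H(\gamma_w)\le4RX$ and $b_{\gamma_w}\asymp H(\gamma_w)$. The discs $\gamma_w\mathcal D$ lie in $AB\LL$, which is the half disc over $[-2,-1]$. By (\ref{dist}) they lie between the heights $y_1\asymp(RX)^{-2}$ and $y_2\asymp X^{-2}$.

Let $\varepsilon>0$. If $X$ is large, (b) gives $\|g(\cdot+it)\|_{L^p[-2,-1]}\le\varepsilon t^{-\beta(p)}$ for all $t\le y_2$. Suppose $p<\infty$. The mean value inequality for $g|\gamma_w$ on $\mathcal D$ bounds $u(\gamma_wz)^p$ by a constant times $\iint_{\gamma_w\mathcal D}u^py^{-2}\d x\d y$. With $s$ as in Proposition \ref{tree}, we have $p-2-p\beta(p)=-1-ps$. Hence
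\[
\sum_{w\in\mathcal W_X}u(\gamma_wz)^p\ll\varepsilon^p\int_{y_1}^{y_2}t^{-1-ps}\d t\ll\varepsilon^p(RX)^{2ps}.
\]
So the $\ell^p(\mathcal W_X)$ norm of $u(\gamma_wz)$ is $O(\varepsilon(RX)^{2s})$. For $p=\infty$ the same bound is immediate.

By H\"older's inequality and Proposition \ref{tree}(ii), the inner sum in (\ref{stop}) is $O(\varepsilon R^{2s})$. Summing over $m$ and $n$, we obtain $u(z)\ll\varepsilon$. Therefore $g(z)=0$, and $g$ vanishes identically. $\blacksquare$

\section{Solutions of critical growth}

We now show that none of the three symbols $o$ in Theorem \ref{unique} can be replaced by $O$. It is enough to find suitable solutions of the homogeneous equation, since they can be added to $G$.

\begin{prop}
For each of the two expressions in (a), the homogeneous equation has a non-zero solution in the cut plane for which that expression is $O(2^n)$ and the other one is bounded.
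\end{prop}

\noindent{\it Proof.} Let $\eta=2^{-z}|B$ and $g=2^{-z}+\frac12\sum_{w\in\T}2^{-|w|}\eta|w$. The map $B$ is bounded in $\Re z<0$. So (\ref{dist}) gives $\eta|w\ll H(w)^{-2}\le(|w|+2)^{-2}$, locally uniformly in this half plane, and the series converges there. It converges in all of $\mathbb C\setminus[0,\infty)$, because all sufficiently long words map a given compact subset of this domain into $\Re z<0$. Term by term, $2g=g|A+g|B$. The same bound gives $g|A^n=2^{n-z}+O(1)$ and $g|B^n=O(1)$. The solution $g|\iota$ has these two properties interchanged, since $\iota A\iota=B$. $\blacksquare$\medskip

Let $\PP$ be the space of holomorphic functions in $\HH$ of \emph{polynomial growth}, that is, with $f(z)\ll|z|^C+y^{-C}$ for some $C$. It is stable under $\Gamma$, and its elements satisfy (a).

\begin{thm}\label{sharp}
For every $1\le p\le\infty$, the solutions $f\in\PP$ of the homogeneous equation with
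\[
\|f(\cdot+iy)\|_{L^p[-1,0]}=O\big(y^{-\beta(p)}\big),\qquad y\to0,
\]
form an infinite dimensional space.
\end{thm}

The series in Step 1 adapts the classical construction of eigenfunctions of a transfer operator from elements of its kernel; see \cite{CI}.\medskip

\noindent{\it Proof.} \emph{Step 1: a solution on the real line.} Put $\|\Phi\|_*=\int|\Phi(\xi)|(1+|\xi|)^{-2}\d\xi$. We construct real functions with $\|\Phi\|_*<\infty$ and
\begin{equation}\label{real}
2\Phi=\Phi\circ A+\Phi\circ B\quad\text{almost everywhere on }\mathbb R.
\end{equation}
Take $h$ from Proposition \ref{tree}. Then
\begin{equation}\label{conv}
\sum_{w\in\T}h(w)H(w)^{-2}<\infty.
\end{equation}
For $p=\infty$ this is clear. For $p<\infty$ there are at most $X^2$ words with $H\le X$, so H\"older's inequality gives $\sum_{H(w)\le X}h(w)\ll X^{2\beta(p)}$, and $\beta(p)<1$.

Take a real $\chi\in C_c^\infty(-\infty,0)$, extended by zero. On the negative half line put
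\[
\psi=\chi\circ A^{-1}-\chi\circ B^{-1},\qquad\Phi=\sum_{w\in\T}h(w)\,\psi\circ w^{-1}.
\]
By (\ref{dist}), $\|\psi\circ w^{-1}\|_*\ll H(w)^{-2}$, so the series converges in norm. The maps $A$ and $B$ send $(-\infty,0)$ onto the disjoint intervals $(-\infty,-1)$ and $(-1,0)$. Hence for $\xi<0$ we have $\psi(A\xi)+\psi(B\xi)=0$, and
\[
\Phi(A\xi)+\Phi(B\xi)=\sum_w\big(h(Aw)+h(Bw)\big)\psi(w^{-1}\xi)=2\Phi(\xi).
\]

For $\xi>0$, $\xi\ne1$, one of the points $A\xi$, $B\xi$ is positive and the other is negative. Call them $\xi_+$ and $\xi_-$. We must solve $\Phi(\xi)-\frac12\Phi(\xi_+)=\frac12\Phi(\xi_-)$, where the right side is known and has finite norm. On the positive half line, the substitution $\xi\mapsto\xi_+$ multiplies the norm by at most
\[
\sup_{t>0}\Big(\frac{(1+t)^2}{(2+t)^2}+\frac{(1+t)^2}{(1+2t)^2}\Big)=\frac54<2.
\]
So a Neumann series extends $\Phi$ to a solution of (\ref{real}), linearly in $\chi$.

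\emph{Step 2: a holomorphic solution.} Put
\[
g(z)=\widehat\Phi(z)=\int_{\mathbb R}\frac{\Phi(\xi)}{(\xi-z)^2}\d\xi.
\]
Then $g\ll(1+|z|)^2y^{-2}$. A change of variable shows that $\widehat{\Phi\circ\gamma}=\widehat\Phi|\gamma$ for $\gamma\in\Gamma$. Hence $2g=g|A+g|B$, and $f=g|T^{-1}\in\PP$ solves the homogeneous equation.

Let $\chi$ run through an approximate identity at $-1$. By (\ref{conv}), the measures $\Phi(\xi)(1-\xi)^{-2}\d\xi$ on $(-\infty,0)$ converge weakly to
\[
\sum_wh(w)\big(H(wA)^{-2}\delta_{wA(-1)}-H(wB)^{-2}\delta_{wB(-1)}\big).
\]
The points which occur here are distinct, so this is a non-zero atomic measure. A finite dimensional space of measures is weakly closed, so the functions $\Phi$ span an infinite dimensional space. Since $g/(2\pi i)$ is the $z$-derivative of the Poisson integral of the real function $\Phi$, we have $g=0$ only when $\Phi$ is constant. Thus the functions $g$ also span an infinite dimensional space.

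It remains to estimate $g$ for $-2\le x\le-1$ and $0<y<1$. Let $\zeta=-1+i$, and consider the $\Gamma$-invariant kernel
\[
k(z,z')=\frac{\Im z\,\Im z'}{|z-\overline{z'}|^2}.
\]
The function $\widehat\psi$ is bounded in $\HH$ and is $O(|z|^{-2})$, so $y|\widehat\psi(z)|\ll k(z,\zeta)$. The positive half line contributes $O(1)$ to $g$. Therefore
\begin{equation}\label{kernel}
|g(z)|\ll1+\frac1y\sum_wh(w)\,k(z,w\zeta).
\end{equation}

\emph{Step 3: the estimate for $p<\infty$.} By (\ref{dist}) and (\ref{conv}), the words with $|w\zeta|>5$ contribute $O(1)$. Split the others into groups $X\le H(w)<2X$, where $X$ is a power of $2$, and put $\ell=X^{-2}$. Within a group we have $b_w\asymp X$, $\Im w\zeta\asymp\ell$ and $|w\zeta+a_w/b_w|\ll\ell$. So the group contributes at most a constant times
\[
\int\frac{\Theta(\xi)\d\xi}{(x-\xi)^2+(y+\ell)^2},\qquad\Theta=\sum_wh(w)\mathbf 1_{J_w},
\]
where $w$ runs over the group and $J_w$ is the interval of length $\ell$ centred at $-a_w/b_w$. These fractions are $\gg\ell$ apart, so $\|\Theta\|_p\ll\ell^{1/p}X^{2s}=\ell^{1-\beta(p)}$. Since $0<\beta(p)<1$, Young's inequality gives
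\[
\|g(\cdot+iy)\|_{L^p[-2,-1]}\ll1+\sum_{\ell=4^{-1},4^{-2},\ldots}\frac{\ell^{1-\beta(p)}}{y+\ell}\ll y^{-\beta(p)}.
\]

\emph{Step 4: the estimate for $p=\infty$.} We show that the sum in (\ref{kernel}) is bounded. For $v\in\T$ let
\[
\omega_v=\int_{v(-\infty,0)}\frac{y\d\xi}{|\xi-z|^2}=\arg(v^{-1}z).
\]
If $z_1\in\HH\setminus\LL$ and $z_2\in\LL$, then $|z_1-\overline{z_2}|^2\ge|z_1||z_2|$. So (\ref{dist}) gives $k(z_1,w\zeta)\ll(\arg z_1)/(a_wb_w)$. Moreover, $h$ is bounded, and $h(vw)>0$ implies $h(w)>0$. By Proposition \ref{tree}(iii),
\begin{equation}\label{branch}
\sum_{w\in\T}h(vw)\,k(z,vw\zeta)\ll\omega_v\qquad\text{if }z\notin v\LL.
\end{equation}
Next, $|\xi-z_1|\ll|z_1-\overline\zeta|$ for $\xi\in[-2,0]$ and $z_1\in\HH$. Taking $z_1=w^{-1}z$, we get
\begin{equation}\label{single}
k(z,w\zeta)\ll\min(\omega_{wA},\omega_{wB}).
\end{equation}

The words $w$ with $z\in w\LL$ form a finite chain $w_0=1,w_1,\ldots,w_n$, with $w_{i+1}\in\{w_iA,w_iB\}$. Let $\mathcal V$ be the set of those words $w_iA$, $w_iB$ which are not in the chain. Every word outside the chain is uniquely $vw$ with $v\in\mathcal V$ and $w\in\T$. Apply (\ref{branch}) to these words and (\ref{single}) to the chain. The sum in (\ref{kernel}) is then $O(\sum_{v\in\mathcal V}\omega_v)$. The intervals $v(-\infty,0)$, $v\in\mathcal V$, are disjoint, so $\sum_{v\in\mathcal V}\omega_v\le\pi$. $\blacksquare$

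\section{The spaces ${\tt DPF}$ and ${\tt DPF}^0$}

Let $\OO$ be the space of all holomorphic functions in $\HH$. Superscripts denote invariants, so $\OO^T$ is the space of $1$-periodic functions. The modular invariant $j$ identifies $\Gamma\backslash\HH$ with $\mathbb C$. Hence
\[
\JJ:=\OO^\Gamma=\{j'\cdot E(j):E\text{ entire}\}.
\]
If $j'E(j)$ is bounded at infinity, then $E(j)=O(1/j)$, and so $E=0$. The periodic functions in $\PP$ are the series $\sum_{n\ge0}c_ne^{2\pi inz}$ with polynomially bounded coefficients. In particular, $\JJ\cap\PP=0$.

We use the theorem of Knopp \cite{Kn}, completed by Knopp and Mawi \cite{KM}: for the action of weight $k$, the group $H^1(\Gamma,\PP)$ is isomorphic to the space of cusp forms of weight $2-k$. In our case $k=2$, so $H^1(\Gamma,\PP)=0$.

\begin{lem}\label{split}
We have $\OO=\OO^S+\OO^U$ and $\PP=\PP^S\oplus\PP^U$.
\end{lem}

\noindent{\it Proof.} Given $f$, put $u*U=u|U$ and $u*S=f+(u-f)|S$. Since $\Gamma$ is a free product, this defines an affine action of $\Gamma$. A fixed point $u$ gives the required decomposition $f=(f-u)+u$. In $\PP$ a fixed point exists because $H^1(\Gamma,\PP)=0$, and the sum is direct because $\JJ\cap\PP=0$.

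For $\OO$, let $\Delta$ be the open ideal triangle with vertices $0,1,\infty$, and let $\Delta'=\{z\in\HH:|x|<\frac12,\ |z\pm1|>1\}$. Their stabilizers are generated by $U$ and $S$. Their translates are the components of $j^{-1}(V_1)$ and $j^{-1}(V_2)$, where $V_1=\mathbb C\setminus[1728,\infty)$ and $V_2=\mathbb C\setminus(-\infty,0]$. The function $j$ maps $\Delta\cap\Delta'$ conformally onto $V_1\cap V_2$. Solving the Cousin problem for $\mathbb C=V_1\cup V_2$, we write $f=u_1+u_2$ on $\Delta\cap\Delta'$, where $u_i=j'E_i(j)$ and $E_i$ is holomorphic in $V_i$.

Now $u_1$ on $\Delta$ is fixed by $*U$, the function $f-u_2$ on $\Delta'$ is fixed by $*S$, and the two agree on $\Delta\cap\Delta'$. So the functions $u_1*\gamma$ on $\gamma^{-1}\Delta$ and $(f-u_2)*\gamma$ on $\gamma^{-1}\Delta'$ glue to a fixed point in $\OO$. $\blacksquare$

\begin{thm}\label{all}
Consider the relation
\begin{equation}\label{corr}
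f(z+1)-\frac1{z^2}f\Big(1-\frac1z\Big)=\phi(z)-\frac1{z^2}\phi\Big(-\frac1z\Big)
\end{equation}
between solutions $f\in\OO$ of (\ref{three}) and periodic functions $\phi\in\OO^T$.
\begin{itemize}
\item[(i)] Every $f$ is related to some $\phi$, and every $\phi$ to some $f$. Each determines the other exactly up to an element of $\JJ$.
\item[(ii)] The relation is a bijection between the solutions of polynomial growth and the series $\phi=\sum_{n\ge0}c_ne^{2\pi inz}$ with polynomially bounded coefficients.
\item[(iii)] Both statements hold for the homogeneous equation as well. In particular, ${\tt DPF}/\JJ\cong\OO^T/\JJ$.
\item[(iv)] This isomorphism identifies ${\tt DPF}^0$ with the space of classes $\phi+\JJ$ for which, with $c=\phi|(1-S)$, the sums
\[
\sum_{m=0}^{n-1}\big(2c(z+m)-c(z+m+1)\big),\qquad n\ge1,
\]
are uniformly bounded in some half plane $y>Y$.
\end{itemize}
\end{thm}

\noindent{\it Proof.} Put $N=1+U+U^2$. Let $W$ be the space of $c\in\OO$ which satisfy the Eichler-Shimura period relations $c|(1+S)=c|N=0$. With $g=f|T$, the two sides of (\ref{corr}) are $g|(1-S)$ and $\phi|(1-S)$. We show that each of them runs over $W$.

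Put $v=g|S$ and $c=g|(1-S)=v|(S-1)$. Equation (\ref{g}) becomes
\[
v|(3-N)=r-2c.
\]
A direct calculation gives $r|N=0$, and $(3-N)N=0$. Hence $c\in W$. Conversely, let $c\in W$. The kernel of $3-N$ is $\OO^U$. So the solutions $g=v|S$ with $g|(1-S)=c$ are given by
\begin{equation}\label{cosets}
v\in\Big(-\frac c2+\OO^S\Big)\cap\Big(\frac{r-2c}3+\OO^U\Big).
\end{equation}

Similarly, $\phi$ is periodic if and only if $\phi|S=\phi|U^2$. In that case $\phi|(1-S)\in W$. For $c\in W$ we have $c|(1-U)(1-U^2)=3c$. So the periodic functions with $\phi|(1-S)=c$ are given by
\[
\phi\in\Big(\frac c2+\OO^S\Big)\cap\Big(\frac{c|(1-U)}3+\OO^U\Big).
\]
By Lemma \ref{split}, each of the two intersections is a coset of $\JJ$. If $c\in\PP$, each contains exactly one element of $\PP$. This proves (i) and (ii). Replacing $r$ by $0$, we get (iii).

For a homogeneous solution, (\ref{cosets}) shows that $g-c/3$ is $U$-invariant. So $T$ and $S$ act on it in the same way, which gives
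\[
3g|(1-T)=c|(2-T).
\]
The sums in (iv) are therefore equal to $3g(z)-3g(z+n)$, and they are bounded if $g$ is. Conversely, suppose that they are bounded for $y>Y$. By Montel's theorem, a subsequence of $g-\frac1n\sum_{m<n}g|T^m$ converges there to a bounded function $g_1$. The difference $g-g_1$ is periodic, because $(g-g|T^n)/n\to0$. For large $y$, the Laurent expansion in $j$ gives $g-g_1=j'\big(E(j)+O(1/j)\big)$ with $E$ entire. Then $g-j'E(j)$ is a solution bounded at infinity. It is the only one in its class, since $\JJ\cap{\tt DPF}^0=0$. $\blacksquare$\medskip

The Eisenstein solution $\frac i{2\pi}G_1$ of \cite{A1} is periodic, so (\ref{corr}) relates it to itself.

We end this section with the families considered in \cite{A4}. There, a \emph{mean-modular form} of weight $2$ is a holomorphic function $g(\varkappa,z)$ which satisfies
\begin{equation}\label{kappa}
g=\varkappa\,g|A+(1-\varkappa)\,g|B
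\end{equation}
for $z\in\HH$, $|\varkappa|<1$, $|1-\varkappa|\le1$. It must be bounded on the part of this set where $y>\varepsilon$ and $|\varkappa|<1-\varepsilon$, for each $\varepsilon>0$. The function $g(\frac12,z)$ is called a \emph{mean-modular section}. Its shift $g(\frac12,z-1)$ lies in ${\tt DPF}^0$.

\begin{thm}\label{mmf}
The mean-modular sections of weight $2$ form a space whose dimension is the cardinality of the continuum. Hence so does ${\tt DPF}^0$. This remains true if one allows only forms which are polynomials of degree at most $2$ in $\varkappa$, with coefficients in $\PP$.
\end{thm}

\noindent{\it Proof.} For $0<t<1$, let $\mu_t$ be Denjoy's measure on $(0,\infty)$ \cite{D}. It gives $I_w$ the mass $t^k(1-t)^l$, where $w$ has $k$ letters $A$ and $l$ letters $B$. These measures are mutually singular, by the law of large numbers. They satisfy $\mu_t=t(U^2S)_*\mu_t+(1-t)(US)_*\mu_t$. Put
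\[
\sigma_t=\mu_t-S_*\mu_t,\qquad c(z)=c_t(z)=\int\frac{\d\sigma_t(\xi)}{\xi-z}.
\]
Since $\sigma_t$ has total mass zero, $c|\gamma$ is the same transform of $(\gamma^{-1})_*\sigma_t$. It follows that $c\in W\cap\PP$. By Stieltjes inversion, the functions $c_t$ are linearly independent over $\mathbb R$.

The mass of $\mu_t$ beyond $n$, or within $1/n$ of $0$ or $1$, is exponentially small. So the three measures $U^i_*\sigma_t$ have mass zero and exponential tails. In their transforms we may replace the kernel by $\xi/(z(\xi-z))$. Splitting the integral at $|\xi|=|z|/2$, we get
\begin{equation}\label{decay}
c|U^i=O_\varepsilon(|z|^{-2})\qquad\text{for }y\ge\varepsilon.
\end{equation}

Let $\delta=1-\varkappa+\varkappa^2$. By Lemma \ref{split}, there is a unique $v\in\PP$ with
\[
v+\tfrac12\delta c\in\PP^S,\qquad v+\tfrac13c\big|\big(1-\varkappa U^2-(1-\varkappa)U\big)\in\PP^U.
\]
By linearity, $v$ is a polynomial of degree at most $2$ in $\varkappa$. On the kernel of $N$ we have
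\[
\big(1-\varkappa U^2-(1-\varkappa)U\big)\big(1-\varkappa U-(1-\varkappa)U^2\big)=3\delta.
\]
Therefore
\[
v|(S-1)=\delta c=v\big|\big(\varkappa U+(1-\varkappa)U^2-1\big),
\]
which means that $g=v|S$ satisfies (\ref{kappa}).

Further, $g|(1-A)=v|(S-1)-v|(U-1)$ is a linear combination of the $c|U^i$. By (\ref{decay}), the series $g_1=\sum_{n\ge0}g|(1-A)A^n$ converges and is bounded for $y\ge\varepsilon$. The difference $g-g_1$ is periodic and grows at most polynomially as $y\to\infty$, so it is bounded there too. This holds for each $\varkappa$, and hence for the three coefficients of $g$. Thus $g$ is a mean-modular form.

Its section satisfies $g|(1-S)=\frac34c_t$. So the sections obtained for different $t$ are linearly independent over $\mathbb R$, and their complex span has the dimension of the continuum. This is also the cardinality of $\OO$. $\blacksquare$

\section{Conclusion}

The three term equation alone has as many solutions as there are periodic functions. What singles out $G$ is its growth near the interval $[-1,0]$, and the exact threshold is given by the power sums of the Calkin-Wilf tree.

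Two questions are not settled here. First, Theorem \ref{all}(iv) describes ${\tt DPF}^0$ by a boundedness condition, and we have not expressed this condition through the Fourier coefficients of $\phi$. Second, the proof of Theorem \ref{complete} needs a common cusp, so it does not cover M\"obius maps with irrational coefficients.

\end{document}
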